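# A short proof of the trichotomy for connectivity of Boolean satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite Boolean constraint language, deciding whether the solution graph of a formula is connected is in P, coNP-complete, or PSPACE-complete. We give a short, self-contained proof of this theorem with its exact boundaries, together with the dichotomies for st-connectivity and diameter. The two main hardness arguments each extract a five-vertex path from a relation by one short lemma. In the PSPACE-complete case the proof also gives diameter $2^{\Omega(n)}$, where the original proof gives $2^{\Omega(\sqrt n)}$.

## 1. Introduction

### The theorem

We regard a relation $X\subseteq\{0,1\}^n$ as a graph in which two points are adjacent if they differ in exactly one coordinate. As in [12], the empty graph counts as connected, and the *diameter* is the largest diameter of a component.

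Let $S$ be a finite set of relations. A *constraint* is an expression $R(\xi_1,\dots,\xi_k)$, where $R\in S$ and each $\xi_i$ is a variable or a constant 0 or 1. Variables may repeat. An *$S$-formula* is a conjunction of constraints, and we identify it with its set of solutions. The problem $\mathrm{Conn}(S)$ asks whether a given $S$-formula is connected. The problem $\mathrm{stConn}(S)$ asks whether two given solutions lie in the same component.

A relation is *bijunctive*, *Horn*, *dual Horn* or *affine* if it is defined, respectively, by a 2-CNF, a Horn CNF, a dual Horn CNF or a linear system over $\mathbb F_2$. It is *IHSB−* if it is defined by positive unit clauses, implications $u\to v$ and all-negative clauses. It is *OR-free* if no substitution of constants turns it into $u\vee v$. *IHSB+* and *NAND-free* are the dual notions, obtained by exchanging 0 and 1.

A relation has a property *componentwise* if all its components have it. An *identification* of $R$ is a relation $R(\xi_1,\dots,\xi_k)$ in which all $\xi_i$ are variables; this includes $R$ itself. A relation has a property *safely* if all its identifications have it. The set $S$ has one of these properties if all its members do. Finally, $S$ is

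- *Schaefer* if it is bijunctive, Horn, dual Horn or affine;
- *safely tight* if it is safely componentwise bijunctive, safely OR-free or safely NAND-free;
- *CPSS* if it is bijunctive, or affine, or Horn and safely componentwise IHSB−, or dual Horn and safely componentwise IHSB+.

**Theorem.** *Let $S$ be a finite set of Boolean relations.*

1. *If $S$ is CPSS, then $\mathrm{Conn}(S)$ is in P.*
2. *If $S$ is safely tight but not CPSS, then $\mathrm{Conn}(S)$ is coNP-complete.*
3. *If $S$ is not safely tight, then $\mathrm{Conn}(S)$ is PSPACE-complete.*

*In cases 1 and 2, $\mathrm{stConn}(S)$ is in P, and $S$-formulas with $n$ variables have diameter at most $2n$. In case 3, $\mathrm{stConn}(S)$ is PSPACE-complete, and there are $S$-formulas with $O(n)$ variables and diameter at least $2^n-1$.*

### Previous work

Gopalan, Kolaitis, Maneva and Papadimitriou [2] established the dichotomies and conjectured the trichotomy. Makino, Tamaki and Yamamoto [8] found the first coNP-complete Horn case. Schwerdtfeger [11] corrected the boundaries in [2] to account for repeated variables and completed the proof. The result is Theorems 2.2.1 and 2.2.2 of his thesis [12]. The thesis also treats variants (no constants, quantifiers, nested formulas), which we do not consider.

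More recently, Kimura [7] described the safely tight classes by partial polymorphisms, and Horiyama et al. [5] sharpened the hardness result for 3-Horn formulas. Both cite the original classification. The only complete proof I know is that of [2, 11, 12].

### What is new

Each long part of that proof is replaced or removed.

| Part | Proof in [2, 11, 12] | Proof here |
|---|---|---|
| Finding the hard Horn relation | A normal form with five rewriting rules, self-implicating sets, and seven transformations | One minimal counterexample and one substitution (Lemma 5) |
| Finding a gadget when $S$ is not safely tight | Four stages, with two extremal arguments, ending in a gadget for 3-clauses | One path lemma and one path gadget (Lemmas 7 and 8); general 3-clauses are not needed |
| PSPACE-hardness and diameter | Two separate 3-CNF constructions | One construction (Lemma 9), with a better diameter bound |
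| Polynomial cases | Separate arguments about implication cycles | One closest-pair argument (Proposition 3) |
| Non-Schaefer case | Juban's theorem on second solutions [6] | One added disequality (Proposition 4) |

Several ideas are borrowed, and are proved again where used.

- Lemma 1(a), Proposition 2, the gadget conditions in Lemma 8 and the clock in Proposition 10 follow [2].
- The projection test and the cyclic shape of the reduction in Proposition 6 come from [11].
- The latch is the "protected OR" of Hearn and Demaine [3], who also use gates that may lag behind their inputs.
- Two alternately erased registers appear in Hirahara and Ohsaka [4].
- Lemma 7 is in the spirit of Mulder's convexity theory of median graphs [9].

### Standard facts used

We use the NP-completeness of 3-SAT, Savitch's theorem, the simulation of a Turing machine step by a circuit, and the polynomial-time algorithms for 2-SAT, Horn-SAT and linear systems. We also use the following classical facts, none of which concerns connectivity. Operations act coordinatewise.

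**(F1)** A relation is bijunctive, Horn, dual Horn or affine if and only if it is closed under $\operatorname{maj}(a,b,c)$, $a\wedge b$, $a\vee b$ or $a\oplus b\oplus c$, respectively [1, Lemmas 4.8–4.10].

**(F2)** A relation is IHSB− if and only if it is closed under $h(a,b,c)=a\wedge(b\vee c)$.

**(F3)** If $S$ is not Schaefer, then satisfiability of $S$-formulas is NP-hard [10].

The appendix includes proofs of (F2) and (F3) for completeness.

## 2. Upper bounds

A *walk* may stay in place at a step. A point is *between* $a$ and $b$ if it agrees with them wherever they agree with each other. For example, $\operatorname{maj}(a,b,c)$ is between any two of its arguments.

Let $f$ be a ternary Boolean operation with $f(x,x,x)=x$. Call $X$ *locally $f$-closed* if $f(a,b,c)\in X$ whenever $a,b,c$ lie in one component of $X$.

**Lemma 1.**

(a) *$X$ is locally $f$-closed if and only if each of its components is closed under $f$.*

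(b) *If all identifications of members of $S$ are locally $f$-closed, then so is every $S$-formula.*

*Proof.* (a) Let $X$ be locally $f$-closed, and let $a,b,c$ lie in one component. Starting from $f(a,a,a)=a$, move the second argument along a path to $b$, and then the third along a path to $c$. The values form a walk in $X$ from $a$ to $f(a,b,c)$. The converse is immediate.

(b) Let $a,b,c$ lie in one component of the formula, and consider a constraint. Replacing its constants by new variables gives an identification $R'$. Restrict $a,b,c$ to the variables of the constraint and append the constants. The resulting points lie in one component of $R'$. Their image under $f$ lies in $R'$ and has the same constants. So $f(a,b,c)$ satisfies the constraint. ∎

Every Schaefer set is safely tight. Indeed, identification preserves the four Schaefer classes. Bijunctive relations are componentwise bijunctive by Lemma 1(a). So are affine relations: a coordinate can be flipped exactly when it occurs in no equation, so the components are subcubes. Horn relations are OR-free because $01\wedge10=00$, and dually for dual Horn relations.

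**Proposition 2.** *If $S$ is safely tight, then $S$-formulas with $n$ variables have diameter at most $2n$, $\mathrm{stConn}(S)$ is in P, and $\mathrm{Conn}(S)$ is in coNP.*

*Proof.* Let $X$ be an $S$-formula.

Suppose $S$ is safely componentwise bijunctive. By Lemma 1, $X$ is locally maj-closed. If $s\ne t$ are connected, apply $c\mapsto\operatorname{maj}(s,t,c)$ to a path from $s$ to $t$. This gives a walk in $X$ from $s$ to $t$ that stays between them, so its first move reduces the Hamming distance to $t$. Hence greedily moving closer to $t$ reaches $t$, within $n$ steps, exactly when $s$ and $t$ are connected.

Suppose $S$ is safely OR-free; the NAND-free case is dual. If a solution has two distinct lower neighbours $b,c\in X$, then $b\wedge c\in X$. Otherwise a constraint violated by $b\wedge c$ would become OR on fixing all but the two coordinates where $b$ and $c$ differ. Thus two different downward steps can always be continued to a common point. By induction on Hamming weight, all maximal descending paths from a solution $a$ end at the same point $\rho(a)$. Adjacent solutions have the same $\rho$. So $s$ and $t$ are connected exactly when $\rho(s)=\rho(t)$, and then their distance is at most $2n$. We compute $\rho$ greedily.

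In both cases, two solutions in different components form an efficiently checkable certificate of disconnectedness. ∎

**Proposition 3.** *If $S$ is CPSS, then $\mathrm{Conn}(S)$ is in P.*

*Proof.* Given an $S$-formula $X$, compute its projection onto each pair of variables and onto the variable set of each constraint. Each projection takes a bounded number of satisfiability tests, which run in polynomial time because $S$ is Schaefer. If some projection is disconnected, so is $X$. Assume that all are connected. We show that $X$ is connected.

By duality and Lemma 1, we may assume that all constraints are locally $f$-closed for a single $f\in\{\operatorname{maj},h\}$. Since $X$ projects into one component of each constraint, $X$ is closed under $f$.

Suppose $X$ is disconnected, and choose $a,b$ in different components at minimum Hamming distance. No third point of $X$ lies between them, since it would be closer to both and disconnected from at least one. The points $a,b$ differ in at least two coordinates $i,j$. The projection onto $\{i,j\}$ is connected, so some $c\in X$ agrees with $a$ in one of these coordinates and with $b$ in the other. Then $m=\operatorname{maj}(a,b,c)$ lies between $a$ and $b$ and differs from both. Hence $m\notin X$.

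For $f=\operatorname{maj}$ this is a contradiction. For $f=h$, the point $a\wedge b=h(a,b,b)\in X$ lies between $a$ and $b$, so it equals one of them. Say $b\le a$. Then $m=h(a,b,c)\in X$, again a contradiction. ∎

## 3. coNP-hardness

**Proposition 4.** *If $S$ is not Schaefer, then $\mathrm{Conn}(S)$ is coNP-hard.*

*Proof.* Take $R\in S$ and $a,b\in R$ with $a\wedge b\notin R$. Substitute $u$ where $a_i>b_i$, $v$ where $a_i<b_i$, and the common value elsewhere. The resulting constraint contains $01$ and $10$ but not $00$. Dually, some constraint contains $01$ and $10$ but not $11$. Their conjunction is $u\ne v$.

For new variables $u,v$, the formula $\varphi\wedge(u\ne v)$ is disconnected exactly when $\varphi$ is satisfiable. Apply (F3). ∎

The remaining case uses the relation
$$M(x,y,z)=\big((y\wedge z)\to x\big)\wedge(x\to z).$$
Its graph is the path $010,\ 000,\ 001,\ 101,\ 111$.

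**Lemma 5.** *If $S$ is Horn but not safely componentwise IHSB−, then some $S$-formula defines $M$.*

*Proof.* View points as sets of coordinates. Some identification $R$ of a member of $S$ has a component $C$ that is not closed under $h$. By Lemma 1(a), $C$ is closed under intersection. Since $h(a,b,c)=(a\cap b)\cup(a\cap c)$, there are
$$a,b,c\in C\quad\text{with}\quad b,c\subseteq a\quad\text{and}\quad b\cup c\notin C.$$
Choose them with $|a|$ minimum. Note that $b\ne a$.

Intersect each point of a path from $a$ to $b$ with $a$. The first move of the resulting walk shows that $a'=a\setminus\{i\}\in C$ for some $i\in a$. The sets $b'=b\cap a'$ and $c'=c\cap a'$ lie in $C$, so by minimality $d=b'\cup c'$ does too. Hence $b\cup c=d\cup\{i\}$, and we may assume $i\in b$. The point $b\cup c$ is adjacent to $d$ but not in $C$, so it is not in $R$.

We have $b'\subseteq d\subseteq a'$. In $R$, substitute 1 on $b'$, $z$ on $d\setminus b'$, $x$ on $a'\setminus d$, $y$ at $i$, and 0 outside $a$. This gives a Horn constraint $N(x,y,z)$ with the following values.

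| $xyz$ | 010 | 000 | 001 | 101 | 111 | 011 |
|---|---|---|---|---|---|---|
| point | $b$ | $b'$ | $d$ | $a'$ | $a$ | $b\cup c$ |
| in $N$? | yes | yes | yes | yes | yes | no |

If $100\notin N$, then $110\notin N$, because $110\wedge101=100$. In this case $N=M$. If $100\in N$, then $N(z,x,x)$ is $x\to z$, and $M(x,y,z)=N(x,y,z)\wedge N(z,x,x)$. ∎

**Proposition 6.** *$\mathrm{Conn}(\{M\})$ is coNP-hard.*

*Proof.* Note that $M(u,0,v)$ is $u\to v$ and $M(0,u,v)$ is $\neg u\vee\neg v$.

Let $\psi$ be a 3-CNF with clauses indexed by $j\in\mathbb Z_m$. Introduce a variable $q_j$ for each clause, and variables $x_e,z_e$ for each occurrence $e$ of a literal. For each occurrence $e$ in clause $j$, impose
$$M(x_e,q_j,z_e)\qquad\text{and}\qquad x_e\to q_{j+1}.$$
For occurrences $e,e'$ of complementary literals, impose $\neg x_e\vee\neg x_{e'}$. Call the result $\varphi$. The all-zero point is a solution. We claim that $\varphi$ is disconnected exactly when $\psi$ is satisfiable.

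Given a satisfying assignment of $\psi$, set every $q_j$ to 1, and set $x_e$ and $z_e$ to the value of the literal at $e$. This is a nonzero solution of $\varphi$. No $q_{j+1}$ can be flipped, because clause $j$ has a true literal. No $x_e$ or $z_e$ can be flipped, because $q_j=1$ forces $x_e=z_e$. So this solution is isolated, and $\varphi$ is disconnected.

Conversely, take a solution of minimum weight in a component that does not contain zero. None of its 1s can be lowered. Inspecting the clauses in which each variable occurs positively gives:

- if $z_e=1$, then $x_e=1$;
- if $x_e=1$ and $e$ is in clause $j$, then $q_j=1$;
- if $q_{j+1}=1$, then $x_e=1$ for some $e$ in clause $j$.

The solution is nonzero, so some $q_j$ is 1. Going backwards around $\mathbb Z_m$, we find in every clause an occurrence $e$ with $x_e=1$. No two of these literals are complementary, so $\psi$ is satisfiable. ∎

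## 4. PSPACE-hardness and large diameter

A *latch* is a constraint
$$L(\alpha,\beta;\gamma)=(\alpha\vee\beta\vee\gamma)\wedge(\neg\alpha\vee\neg\beta)$$
on literals of three distinct variables. It is the same five-vertex path as before, since $M(x,y,z)=L(x,\neg z;\neg y)$. A *latch formula* is a conjunction of latches and 2-clauses, where a 2-clause always involves two distinct variables.

We show that a set that is not safely tight simulates latch formulas, and that latch formulas simulate computations.

A map from the vertices of a graph $G$ to those of a graph $H$ is a *contraction* if

- every fibre is nonempty and connected, and
- two distinct vertices of $H$ are adjacent exactly when an edge of $G$ joins their fibres.

A contraction induces a bijection on components and does not increase distances. A composition of contractions is a contraction.

### Finding a latch

Write $p^y$ for the point $p$ with coordinate $y$ flipped. A path is *direct* if it flips no coordinate twice. A *detour* in $R$ consists of a direct path $p_0,\dots,p_r$ in $R$ with $r\ge2$, and a coordinate $y$ that the path does not flip, such that
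$$p_i^y\in R\iff i\in\{0,r\}.$$

**Lemma 7.** *A relation $R$ with no detour is componentwise bijunctive.*

*Proof.* The hypothesis implies:

> $(*)$ If a direct path $p_0,\dots,p_r$ in $R$ does not flip $y$, and $p_0^y,p_r^y\in R$, then every $p_i^y$ lies in $R$.

Indeed, a maximal run of indices with $p_i^y\notin R$, together with its two neighbouring indices, would give a detour.

First, every shortest path in $R$ is direct. Otherwise choose two flips of the same coordinate that are as close together as possible, and call that coordinate $y$. The segment strictly between the two flips is direct and does not flip $y$. By $(*)$ we may flip $y$ throughout this segment, which saves two steps.

Now fix $a,b$ in a component $C$. We show that $\operatorname{maj}(a,b,c)\in C$ for all $c\in C$. This holds for $c=a$, so it suffices to pass from $c$ to a neighbour $c^y\in C$. Let $m=\operatorname{maj}(a,b,c)\in C$. If $a_y=b_y$, the majority does not change. Otherwise $m_y=c_y$, the new majority is $m^y$, and by symmetry we may assume $a_y\ne c_y$.

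Join $c$ to $m$, and $m$ to $a$, by direct paths. Since $m$ is between $c$ and $a$, their concatenation is direct. The second path flips $y$, say on leaving the point $p$. The segment from $c$ to $p$ contains $m$ and does not flip $y$, and $c^y,p^y\in R$. By $(*)$ we get $m^y\in R$, and hence $m^y\in C$. ∎

**Lemma 8.** *Suppose $S$ is not safely tight. From a latch formula $\Phi$ one can construct in polynomial time an $S$-formula that contracts onto $\Phi$, adding $O(1)$ variables per constraint. A preimage of any solution can be found in polynomial time.*

*Proof.* Suppose we replace constraints $C(x)$ of a formula by gadgets $D(x,w)$, each with its own new variables $w$. Put $W(x)=\{w:D(x,w)\}$, and assume that

- $W(x)$ is connected, and is nonempty exactly when $C(x)$ holds;
- $W(x)\cap W(x')\ne\emptyset$ for adjacent solutions $x,x'$ of $C$.

Then forgetting the new variables is a contraction. Its fibres are products of connected graphs, and every edge lifts by choosing a common $w$ in each gadget. We apply this observation twice.

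*Removing latches.* By Lemma 7, some identification $R$ of a member of $S$ has a detour $p_0,\dots,p_r$ with coordinate $y$. Take new variables $w$ for $y$ and for the $r$ flipped coordinates. Fix the other coordinates of $R$ to their values in $p_0$. Let $\lambda_i$ be the literal that becomes true in the step from $p_{i-1}$ to $p_i$. Let $\kappa$ be the literal of $y$ that is true at every $p_i$. The formula
$$T(w)=R(w)\wedge\bigwedge_{1\le i<r}(\lambda_{i+1}\to\lambda_i)$$
defines exactly the path $p_0^y,p_0,\dots,p_r,p_r^y$, because the implications allow only the points $p_i$ and $p_i^y$. Replace $L(\alpha,\beta;\gamma)$ by
$$T(w)\wedge(\neg\lambda_1\to\alpha)\wedge(\lambda_r\to\beta)\wedge(\kappa\to\gamma)\wedge(\neg\alpha\vee\neg\beta).$$
The set $W$ is empty when the latch is violated. For the five solutions of the latch, listed in path order, it is as follows.

| $\alpha\beta\gamma$ | $W$ |
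|---|---|
| 100 | $p_0^y$ |
| 101 | $p_0^y,p_0,\dots,p_{r-1}$ |
| 001 | $p_1,\dots,p_{r-1}$ |
| 011 | $p_1,\dots,p_r,p_r^y$ |
| 010 | $p_r^y$ |

Since $r\ge2$, these are nonempty paths, and consecutive ones intersect.

*Removing 2-clauses.* As $S$ is neither safely OR-free nor safely NAND-free, both $u\vee v$ and $\neg u\vee\neg v$ are constraints over $S$. Every other 2-clause has the form $u\to v$. Replace it by $(\neg u\vee\neg w)\wedge(w\vee v)$. For $uv=00,01,11$, the set $W$ is $\{1\},\{0,1\},\{0\}$ respectively, and for $uv=10$ it is empty.

All gadgets have constant size, which gives the remaining claims. ∎

### Computing with latches

For $F:\{0,1\}^n\to\{0,1\}^n$, let $\Gamma_F$ be the undirected graph on $\{0,1\}^n$ that joins $x$ to $F(x)$ whenever they are distinct.

**Lemma 9.** *From a circuit of size $\ell$ for $F$ one can construct in polynomial time a latch formula with $O(n+\ell)$ variables and constraints that contracts onto $\Gamma_F$. A preimage of any vertex can be found in polynomial time.*

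*Proof.* We use two registers $U=(u_i^0,u_i^1)_{i\le n}$ and $V=(v_i^0,v_i^1)_{i\le n}$. Say that $U$ *holds* $x\in\{0,1\}^n$ if $u_i^1=x_i$ and $u_i^0=\neg x_i$ for all $i$, and likewise for $V$. A single flip cannot take a register from holding one string to holding another.

Take a circuit of $O(n+\ell)$ binary AND gates and NOT gates that tests whether $x'\in\{x,F(x)\}$. Make it a monotone circuit in the register variables by representing each wire $w$ by a node $w^1$ for its value and a node $w^0$ for its complement. A NOT gate exchanges the two nodes. A gate $w=p\wedge q$ becomes
$$w^1=p^1\wedge q^1,\qquad w^0=p^0\vee(p^1\wedge q^0).$$
When $U,V$ hold $x,x'$, the output $o$ is 1 exactly if $x'\in\{x,F(x)\}$, and no OR gate has both inputs equal to 1.

The formula has the register variables, one variable for each gate of the monotone circuit, and two further variables $A,B$. Its constraints are:

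1. $L(u_i^0,u_i^1;\neg A)$ and $L(v_i^0,v_i^1;\neg B)$ for each $i$;
2. $g\to g'$ and $g\to g''$ for each gate $g=g'\wedge g''$;
3. $L(g',g'';\neg g)$ for each gate $g=g'\vee g''$;
4. $L(\neg A,\neg B;o)$.

By (1), $A=1$ forces $U$ to hold a string, and $B=1$ does the same for $V$. By (2), (3) and induction, each gate variable is at most the true value of its gate. By (4), at least one of $A,B$ is 1, and $A=B=1$ forces $o=1$.

For a solution $\sigma$, let $\pi(\sigma)$ be the string held by $U$ if $A=1$, and the string held by $V$ otherwise. We check that $\pi$ is a contraction.

*Edges.* Only a flip of $A$ can change $\pi$. At such a flip $B=1$, and one of the two solutions has $A=B=1$. So the registers hold strings $x,x'$ with $x'\in\{x,F(x)\}$, and $\pi$ moves between $x$ and $x'$.

Conversely, given $x'\in\{x,F(x)\}$, let $U,V$ hold $x,x'$, give every gate its true value, and set $B=1$. Both values of $A$ give solutions. This is an edge from a point of $\pi^{-1}(x)$ with $A=1$ to a point of $\pi^{-1}(x')$ with $A=0$. It also provides the required preimages.

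*Fibres.* Take a solution in $\pi^{-1}(x)$ with $A=1$. Set $B$ to 0, then set the gate variables to 0 in reverse topological order, and then set the variables of $V$ to 0 one at a time. Every step preserves (1)–(4) and $\pi$, and the final point depends only on $x$. So the part of the fibre with $A=1$ is connected. The part with $A=0$ is connected in the same way: clear the gates and then $U$. The edge constructed above for $x'=x$ joins the two parts. ∎

**Proposition 10.** *If $S$ is not safely tight, then $\mathrm{Conn}(S)$ and $\mathrm{stConn}(S)$ are PSPACE-hard, and there are $S$-formulas with $O(n)$ variables and diameter at least $2^n-1$.*

*Proof.* Lemmas 8 and 9 turn a circuit for $F$ into an $S$-formula that contracts onto $\Gamma_F$. It remains to choose $F$.

For the diameter, take $F(x)=\min(x+1,2^n-1)$ on $n$-bit integers. This function has a circuit of size $O(n)$, and $\Gamma_F$ is a path with $2^n$ vertices.

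For hardness, fix a deterministic polynomial-space machine that decides a PSPACE-complete language and has a unique accepting configuration $c_{\rm acc}$. Given an input, encode configurations by $m$ bits, with $m$ polynomial in the input length. Let $c_0$ be the initial configuration. In polynomial time we can build a circuit for a map $\delta:\{0,1\}^m\to\{0,1\}^m$ that performs one step and fixes halting configurations. Its values on invalid encodings do not matter. With $K=2^m-1$, the machine accepts exactly when $\delta^K(c_0)=c_{\rm acc}$.

Add an $m$-bit clock $k$. Put $s=(c_0,0)$ and $t=(c_{\rm acc},K)$, and define
$$F(c,k)=\begin{cases}(\delta(c),k+1)&\text{if }k<K,\\ t&\text{if }(c,k)=t,\\ s&\text{otherwise.}\end{cases}$$
Since $F(t)=t$, the forward orbit of a point $x$ meets $t$ if and only if that of $F(x)$ does. So the component of $t$ consists exactly of the points whose orbit meets $t$. Every orbit meets $s$ or $t$, and the orbit of $s$ meets $t$ exactly when the machine accepts. Therefore
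$$\text{the machine accepts}\iff s\text{ and }t\text{ are connected}\iff\Gamma_F\text{ is connected}.$$
The contraction transfers both equivalences to the $S$-formula. ∎

## 5. Proof of the theorem

Case 1 is Proposition 3.

In case 2, membership in coNP is part of Proposition 2. If $S$ is not Schaefer, hardness is Proposition 4. If $S$ is Schaefer but not CPSS, then up to duality it is Horn and not safely componentwise IHSB−. Hardness then follows from Lemma 5 and Proposition 6.

In cases 1 and 2 the set $S$ is safely tight, so Proposition 2 gives the claims on st-connectivity and diameter.

In case 3, Proposition 10 gives the lower bounds. A path can be guessed one vertex at a time in polynomial space, so $\mathrm{stConn}(S)$ is in PSPACE by Savitch's theorem. Running through all pairs of solutions puts $\mathrm{Conn}(S)$ in PSPACE too. ∎

## Appendix: proofs of two classical facts

**Proof of (F2).** The operation $h$ preserves each IHSB− clause. Conversely, let $R$ be closed under $h$. We may assume $R\neq\emptyset$, and we view points as sets. Then $R$ is closed under intersections, and under unions of members that have a common upper bound in $R$.

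Let $v$ satisfy all IHSB− clauses valid in $R$. The negative clauses show that some $a\in R$ contains $v$. The positive unit clauses show that the least member of $R$ is contained in $v$. The implications show that, for each $i\in v$, the least member of $R$ containing $i$ is contained in $v$. These members lie below $a$ and have union $v$, so $v\in R$. ∎

**Proof of (F3).** Call a relation *expressible* if it is defined by an $S$-formula with existential quantifiers. It suffices to express all 3-clauses. The first paragraph of the proof of Proposition 4 expresses $u\ne v$, so we may negate arguments freely.

Take $R\in S$ and $a,b,c\in R$ with $a\oplus b\oplus c\notin R$. Negate coordinates so that $a=0$. Substitute $u$ on $b\setminus c$, $v$ on $c\setminus b$, $w$ on $b\cap c$, and 0 elsewhere. The resulting relation $N(u,v,w)$ contains $000,101,011$ but not $110$.

- If $111\notin N$, then $\exists w\,N(u,v,w)$ is $\neg u\vee\neg v$.
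- If $111\in N$ and $001\notin N$, then $N(u,v,1)$ is $u\vee v$.
- If $111,001\in N$, then $N(u,u,w)$ is $u\to w$.

So all 2-clauses are expressible.

Now take $R\in S$ and $a,b,c\in R$ with $\operatorname{maj}(a,b,c)\notin R$. Negate coordinates so that this majority is 0. Then $a,b,c$ are disjoint sets. Substituting $u,v,w$ on them and 0 elsewhere gives a relation $N'$ that contains $100,010,001$ but not $000$. For any literals $\alpha,\beta,\gamma$,
$$\alpha\vee\beta\vee\gamma\iff\exists u,v,w\;\big[N'(u,v,w)\wedge(u\to\alpha)\wedge(v\to\beta)\wedge(w\to\gamma)\big].$$
So all 3-clauses are expressible. ∎

## References

1. N. Creignou, S. Khanna, M. Sudan. *Complexity Classifications of Boolean Constraint Satisfaction Problems.* SIAM, 2001.
2. P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou. The connectivity of Boolean satisfiability: computational and structural dichotomies. *SIAM J. Comput.* 38 (2009). arXiv:cs/0609072.
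3. R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoret. Comput. Sci.* 343 (2005). arXiv:cs/0205005.
4. S. Hirahara, N. Ohsaka. Probabilistically checkable reconfiguration proofs and inapproximability of reconfiguration problems. *STOC* 2024. arXiv:2401.00474.
5. T. Horiyama, S. Mineyoshi, Y. Okura, K. Seto, J. Teruyama. The complexity of Boolean connectivity problem of $k$-Horn formulas. arXiv:2608.19569.
6. L. Juban. Dichotomy theorem for the generalized unique satisfiability problem. *FCT* 1999.
7. K. Kimura. Towards an algebraic approach to the reconfiguration CSP. arXiv:2511.22914.
8. K. Makino, S. Tamaki, M. Yamamoto. On the Boolean connectivity problem for Horn relations. *SAT* 2007; *Discrete Appl. Math.* 158 (2010).
9. H. M. Mulder. The structure of median graphs. *Discrete Math.* 24 (1978).
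10. T. J. Schaefer. The complexity of satisfiability problems. *STOC* 1978.
11. K. W. Schwerdtfeger. A computational trichotomy for connectivity of Boolean satisfiability. *J. Satisf. Boolean Model. Comput.* 8 (2014). arXiv:1312.4524.
12. K. W. Schwerdtfeger. *Connectivity of Boolean Satisfiability.* Dissertation, Leibniz Universität Hannover, 2015. arXiv:1510.06700.
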